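\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Critical Points and Strong Unique Continuation \\ for Smith Immersions}
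\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local behavior of Smith immersions, and of weakly conformal $k$-harmonic maps, between arbitrary Riemannian manifolds when the domain has dimension $k \geq 3$. At each point, a non-constant map has a unique homogeneous leading term, with an error that is smaller by a power of the distance. The order of this term is $\sqrt{d(d+k-2)/(k-1)}$ for an integer $d \geq 1$. We deduce that two such maps that agree to infinite order at one point, critical or not, are equal. This answers a question of Iliashenko.

We also obtain the optimal regularity class for weakly conformal $k$-harmonic maps and for associative and coassociative Smith maps, and a sharp Schwarz lemma with multiplicity. Finally, we construct a non-constant smooth weakly conformal map $\R^k \to \R^{2k}$ that vanishes on a half-space, so that conformality alone does not exclude critical points.
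\end{abstract}

\tableofcontents

\section{Introduction}

Near each of its points, a non-constant holomorphic curve $f$ is governed by one positive integer, its multiplicity $d$. Its local theory rests on three classical facts:
\begin{enumerate}[(1)]
\item \emph{Normal form.} In local coordinates, $f(z) = az^d + O(|z|^{d+1})$ with $a \neq 0$.
\item \emph{Strong unique continuation.} A holomorphic curve that agrees with $f$ to infinite order at one point is equal to $f$.
\item \emph{Schwarz lemma with multiplicity.} If $f$ maps the unit disk to the unit ball and vanishes to order $d$ at $0$, then $|f(z)| \leq |z|^d$.
\end{enumerate}
By the work of Hartman and Wintner \cite{HW}, versions of (1) and (2) hold for branched minimal surfaces and pseudoholomorphic curves; see \cite{MW}.

In this paper we prove all three statements for the higher-dimensional analogs of these maps. A $C^1$ map $f \colon (\Sigma^k, g) \to (X^n, g_X)$ is \emph{weakly conformal} if $f^*g_X = \lambda^2 g$ for a function $\lambda \geq 0$. Given a $k$-form $\phi$ of comass one on $X$, it is a \emph{Smith immersion} (or \emph{conformal $\phi$-curve}) if also $f^*\phi = \lambda^k \vol_\Sigma$. These maps go back to Smith \cite{Sm}. When $d\phi = 0$ they are $k$-harmonic. We call $f$ \emph{admissible} if it is either a Smith immersion or a weakly conformal $k$-harmonic map. From now on, $k \geq 3$.

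The difficulty is that the equations degenerate at the \emph{critical points}, where $df = 0$. Cheng, Karigiannis, and Madnick \cite{CKM} proved $C^{1,\alpha}$ regularity of Smith maps for an unspecified $\alpha$, and pointed out that no unique continuation theorem was known. Two recent papers made substantial progress.

For maps between flat spaces with $\phi$ constant, Ikonen \cite{Ik} proved that the critical set is discrete and that blow-ups converge along subsequences to homogeneous maps. He also gave associative and coassociative examples with a critical point. For all admissible maps, Iliashenko \cite{Il} proved that the critical set is discrete, that $\lambda$ cannot vanish to infinite order, and that two maps that agree on an open set are equal. Statement (2) at a shared critical point is left open in \cite[\S 1]{Il}.

Our first result is the analog of (1). The multiplicities are replaced by the numbers
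\[
\nu_d := \sqrt{\frac{d(d+k-2)}{k-1}}, \qquad d = 1, 2, 3, \ldots
\]

\begin{thm}[Normal form] \label{thm:A}
Let $f \colon \Sigma^k \to X^n$ be a non-constant admissible map, and let $p \in \Sigma$. There are an integer $d \geq 1$, constants $a, \delta > 0$, and a map $\Phi \colon S^{k-1} \to S^{n-1}$ such that, in normal coordinates centered at $p$ and $f(p)$,
\[
f(x) = a\,|x|^{\nu_d}\,\Phi\!\left(\frac{x}{|x|}\right) + R(x), \qquad |\partial^\beta R(x)| \leq C_\beta\, |x|^{\nu_d + \delta - |\beta|}
\]
for all multi-indices $\beta$ and all small $x \neq 0$. The components of $\Phi$ are spherical harmonics of degree $d$, and $\Phi$ is a minimal immersion that multiplies lengths by $\nu_d$.
\end{thm}

We call $\nu_d$ the \emph{order} of $f$ at $p$. The point $p$ is critical exactly when $d \geq 2$. The uniqueness of the blow-up and the rate of convergence go beyond \cite{Ik} even in the flat case. The rate is what allows us to prove (2).

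\begin{thm}[Strong unique continuation] \label{thm:B}
Let $f_1, f_2 \colon \Sigma^k \to X^n$ be two Smith immersions for the same $\phi$, or two weakly conformal $k$-harmonic maps. Suppose that for some $p \in \Sigma$,
\[
\mathrm{dist}_X(f_1(x), f_2(x)) = O(\mathrm{dist}_\Sigma(x,p)^\ell) \quad \text{for every } \ell > 0.
\]
Then $f_1 = f_2$.
\end{thm}

The normal form also identifies the H\"older exponent left undetermined in \cite{CKM}.

\begin{thm}[Optimal regularity] \label{thm:C}
Let $f \colon \Sigma^k \to X^n$ be a non-constant admissible map.
\begin{enumerate}[(a)]
\item The map $f$ is locally $C^{1,\alpha}$ with $\alpha = \sqrt{2k/(k-1)} - 1$. For each $k$, this exponent is optimal among weakly conformal $k$-harmonic maps.
\item If $f$ is associative for a $\mathrm{G}_2$-structure, then each critical point has order $\sqrt{6}$, and $f$ is locally $C^{2,\sqrt{6}-2}$. If $f$ is coassociative, then each critical point has order $4$, and $f$ is locally $C^{3,1}$. Both classes are optimal.
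\item If $n \leq 2k-2$, or if $f$ is special Lagrangian for an $\mathrm{SU}(k)$-structure, then $f$ is a smooth immersion.
\end{enumerate}
\end{thm}

Next we turn to (3). Broder, Iliashenko, and Madnick \cite{BIM} proved a Schwarz lemma for weakly conformal $k$-harmonic maps. For maps from the ball, it is the case $\nu = 1$ of the estimate below. The corresponding refinement in one complex variable goes back to Nehari \cite{Ne}.

\begin{thm}[Schwarz lemma with multiplicity] \label{thm:D}
Suppose $\Sec_X \leq -4$. Let $f \colon (B^k, g_0) \to X$ be a non-constant weakly conformal $k$-harmonic map with order $\nu$ at $0$. Then
\[
\lambda(x) \leq \frac{\nu |x|^{\nu-1}}{1 - |x|^{2\nu}}, \qquad \mathrm{dist}_X(f(x), f(0)) \leq \operatorname{artanh}(|x|^\nu).
\]
In particular, if $X$ is the Poincar\'e ball and $f(0) = 0$, then $|f(x)| \leq |x|^\nu$. For every $k$ and every $\nu = \nu_d$, equality is attained.
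\end{thm}

Our starting point is the idea behind the Schwarz lemma of \cite{BIM}. Although the system for $f$ is degenerate, conformality yields a non-degenerate Bochner inequality for the single function $\lambda$. The formula in \cite{BIM} involves the scalar curvature of $f^*g_X$. We use instead its Ricci curvature in the radial direction from $p$. An upper Ricci bound is also the starting point of \cite{Il}, where it is used through potential theory. Averaging our formula over spheres gives an almost monotone quantity $N$, which in the flat case is Ikonen's frequency \cite{Ik} plus one.

The main new step is Proposition \ref{prop:gap}: the distance from $N$ to its limit is bounded by the positive terms in the Bochner formula. This gives a power rate of convergence. For general minimal cones, such a rate is known under an integrability hypothesis \cite{AA}. Without it, one has uniqueness \cite{Si}, but the convergence can be logarithmic \cite{AS}. Conformality makes that hypothesis unnecessary here.

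Finally, smooth non-constant admissible maps are immersions \cite[Theorem B]{Il}. The same holds for all smooth weakly conformal maps when $n = k$ \cite[Theorem 11.4.6]{BW}, and under a curvature bound when $n > k$ \cite{Il2}. The general case is stated as open in \cite[\S 1]{Il}. We show that it fails for $n \geq 2k$. We do not decide the range $k < n < 2k$.

\begin{thm} \label{thm:E}
There is a $C^\infty$ weakly conformal map $\R^k \to \R^{2k}$ that is an immersion on an open half-space and vanishes on its complement.
\end{thm}

The table compares the classical picture with ours.
\[
\begin{tabular}{|l|l|l|} \hline
 & Holomorphic curves & Admissible maps, $k \geq 3$ \\ \hline \hline
Order & $d$ & $\nu_d$ \\ \hline
Leading term & $a z^d$ & $a|x|^{\nu_d}\Phi(x/|x|)$ \\ \hline
Link & $d$-fold great circle & Minimal round sphere of degree $d$ \\ \hline
Regularity & $C^\infty$ & $C^{1,\nu_2-1}$ \\ \hline
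\end{tabular}
\]

\subsection{Notation and conventions}

\begin{itemize}
\item Manifolds are connected and have no boundary. Metrics and forms are smooth.
\item The flat metric is $g_0$, and $B^k$ is the open unit ball. The Poincar\'e metric is $(1-|x|^2)^{-2}g_0$, of curvature $-4$. The norm $|df|$ is the Hilbert--Schmidt norm.
\item The mean curvature vector is the trace of the second fundamental form.
\item We write $S = S^{k-1}$, with round metric $g_S$, Laplacian $\Delta_S$, and round probability measure $d\sigma$. The eigenvalues of $-\Delta_S$ are $\mu_j = j(j+k-2)$, so that $\mu_d = (k-1)\nu_d^2$.
\item On a half-cylinder $(-\infty, t_0] \times S$, we write $u = O_\infty(e^{bt})$ if $u$ and each of its derivatives for the product metric is $O(e^{bt})$. We say $u$ \emph{decays rapidly} if this holds for every $b$.
\item Positive constants $c, C$ may depend on the maps and on $p$, but not on $t$. We decrease $t_0 < 0$ whenever convenient.
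\end{itemize}

\section{Preliminaries}

In $\S$\ref{sub:adm} we record what we need from the existing theory of admissible maps. In $\S$\ref{sub:models} we describe the homogeneous examples, and in $\S$\ref{sub:analytic} we state two standard estimates.

\subsection{Admissible maps} \label{sub:adm}

\begin{defn} A weakly conformal $C^1$ map $f \colon \Sigma^k \to X^n$ is \emph{admissible} if one of the following holds:
\begin{enumerate}[(i)]
\item $\Div(|df|^{k-2}df) = 0$ weakly;
\item $\Sigma$ is oriented and $f^*\phi = \lambda^k\vol_\Sigma$, where $\phi \in \Omega^k(X)$ has comass one but need not be closed.
\end{enumerate}
\end{defn}

\begin{thm}[{\cite[Theorem A and \S 3]{Il}; see also \cite{CKM, Ik}}] \label{thm:known}
The critical set of a non-constant admissible map is discrete. Off this set, the map is a smooth immersion. Its mean curvature vector $H_X$ vanishes in case (i). In case (ii), $g_X(H_X, V) = -d\phi(V, \epsilon_1, \ldots, \epsilon_k)$ for every normal vector $V$, where $(\epsilon_i)$ is an oriented orthonormal tangent frame.
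\end{thm}

By Nash's theorem we may assume that $X \subset \R^q$ isometrically, with $f(p) = 0$. Let $\II$ and $H$ be the second fundamental form and mean curvature of $f$ as a map into $\R^q$. Then $H$ is the sum of $H_X$ and the trace of the second fundamental form of $X$ over $df(T\Sigma)$. So at regular points near $p$,
\begin{equation} \label{eq:PMC}
H = \cH(f, df(T\Sigma)),
\end{equation}
where $\cH$ is a smooth function of a point near $0 \in \R^q$ and an oriented $k$-plane. It depends only on $X$ and, in case (ii), on $\phi$. In particular, $H$ is bounded near $p$.

\subsection{Homogeneous models} \label{sub:models}

\begin{example} \label{ex:model}
Let $\Phi \colon S \to S^{n-1}$ satisfy $\Delta_S \Phi = -\mu_d \Phi$ and $\Phi^*g_0 = \nu_d^2\, g_S$. Such a map is a minimal immersion \cite{Ta}. One exists for every $d$: take an orthonormal basis of the spherical harmonics of degree $d$, suitably scaled \cite{dCW}. Write $\nu = \nu_d$ and $x = e^t\theta$, and set
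\[
F(x) = |x|^{\nu}\,\Phi(x/|x|) = e^{\nu t}\Phi(\theta).
\]
Then $F^*g_0 = \nu^2 e^{2\nu t}(dt^2 + g_S)$. On the cylinder,
\[
\Div(e^{(k-2)\nu t}\,dF) = e^{(k-1)\nu t}\left((k-1)\nu^2\Phi + \Delta_S\Phi\right) = 0.
\]
The $k$-harmonic equation is conformally invariant, and $F$ is $C^1$ at the origin. So $F \colon \R^k \to \R^n$ is admissible. These are the homogeneous maps considered in \cite{Ik}.

The image of $F$ is a cone, so it remains minimal after a radial conformal change of the target metric. Hence $F|_{B^k}$ is also weakly conformal and $k$-harmonic as a map into the Poincar\'e ball.
\end{example}

Note that $\nu_1 = 1$, and that $1 < \nu_d < d$ for $d \geq 2$ because $k \geq 3$.

\subsection{Two standard estimates} \label{sub:analytic}

\begin{lem}[\cite{Uh, To}] \label{lem:C1a}
Let $g$ be a metric on $B^k$ with $g \geq \Lambda^{-1}g_0$ and $\|g\|_{C^2} \leq \Lambda$. Suppose $F \in C^1(B^k, \R^q)$ solves $\Div_g(|dF|^{k-2}dF) = G$ weakly, with $|F| + |dF| + |G| \leq \Lambda$. Then $\|F\|_{C^{1,\alpha}} \leq C$ on the ball of radius $\frac12$, where $\alpha > 0$ and $C$ depend only on $k$, $q$, and $\Lambda$.
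\end{lem}

\begin{lem}[Interpolation] \label{lem:interp}
Suppose that $u = O_\infty(1)$ and that $\|u\|_{L^2([t-1,t] \times S)} \leq Ce^{bt}$ for some $b > 0$. Then $u = O_\infty(e^{b't})$ for every $b' < b$.
\end{lem}

\begin{proof}
For each $\ell$ and $\epsilon \in (0,1)$, the Gagliardo--Nirenberg inequality provides $\ell'$ such that $\|u\|_{C^\ell} \leq C\|u\|_{L^2}^{1-\epsilon}\|u\|_{C^{\ell'}}^\epsilon$ on $[t-1,t] \times S$.
\end{proof}

\section{A radial Bochner formula}

Throughout this section, $f$ is a non-constant admissible map and $p \in \Sigma$ is fixed. In $\S$\ref{sub:Bochner} we derive the Bochner formula. In $\S$\ref{sub:freq} we average it over spheres, and in $\S$\ref{sub:unif} we deduce that the equation for $f$ is uniformly elliptic after rescaling.

\subsection{The formula} \label{sub:Bochner}

Write $x = e^t\theta$ in normal coordinates at $p$. By Theorem \ref{thm:known}, $f$ is a smooth immersion on a half-cylinder $(-\infty, t_0] \times S$. There,
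\[
g = e^{2t}\,\hg, \qquad \hg = dt^2 + g_t, \qquad g_t = g_S + O_\infty(e^{2t}).
\]
We use $\hn$ for the connection and gradient of $\hg$. We use $\nabla$ and $\Delta_t$ for the gradient and Laplacian of the slice metric $g_t$. Put $h := \partial_t \log\sqrt{\det g_t}$. Then $\hn_{\partial_t}\partial_t = 0$ and $\Delta_{\hg} = \partial_t^2 + h\,\partial_t + \Delta_t$. Each of $h$, $\hn \partial_t$, and $\Ric_{\hg}(\partial_t, \partial_t)$ is $O_\infty(e^{2t})$.

The induced metric is $\gamma = e^{2w}\hg$, where $w = t + \log\lambda$. Since $\lambda$ is bounded near $p$,
\begin{equation} \label{eq:wbound}
e^w \leq Ce^t.
\end{equation}
Define
\[
U := e^{-w}df, \qquad T := U(\partial_t), \qquad B := e^{-w}\,\II(\partial_t, \cdot), \qquad \cL := (k-1)\partial_t^2 + h\,\partial_t + \Delta_t.
\]
At each point, $U$ is a linear isometry for $\hg$. So $T$ is a unit vector, and $B$ takes values orthogonal to the image of $U$.

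\begin{prop}[Radial Bochner formula] \label{prop:Bochner}
We have
\begin{equation} \label{eq:Ric}
\cL w + (k-2)|\nabla w|^2 = \Ric_{\hg}(\partial_t, \partial_t) - \Ric_\gamma(\partial_t, \partial_t).
\end{equation}
Consequently,
\begin{equation} \label{eq:Bochner}
\cL w + (k-2)|\nabla w|^2 \geq \tfrac12 |B|^2 - Ce^{2t}.
\end{equation}
\end{prop}

\begin{proof}
Under the conformal change $\gamma = e^{2w}\hg$,
\[
\Ric_\gamma = \Ric_{\hg} - (k-2)(\hn dw - dw \otimes dw) - \big(\Delta_{\hg}w + (k-2)|\hn w|^2\big)\hg.
\]
Evaluate this on $(\partial_t, \partial_t)$. The two terms in $w_t^2$ cancel, leaving (\ref{eq:Ric}). By the Gauss equation and (\ref{eq:wbound}),
\[
-\Ric_\gamma(\partial_t, \partial_t) = |B|^2 - e^w\, H \cdot B(\partial_t) \geq \tfrac12|B|^2 - Ce^{2t}. \qedhere
\]
\end{proof}

The quantities $\nabla w$ and $B$ measure the failure of $f$ to be homogeneous, in the following sense.

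\begin{lem} \label{lem:structure}
For $Y$ tangent to a slice,
\begin{align}
\partial_t T &= B(\partial_t) - U(\nabla w), \label{eq:Tt} \\
dT(Y) &= w_t\,U(Y) + B(Y) + O(e^{2t})|Y|, \label{eq:TY} \\
e^{-w}\Delta_t f &= -(k-1)w_t\,T - (k-3)U(\nabla w) - B(\partial_t) + O(e^t). \label{eq:Lap}
\end{align}
\end{lem}

\begin{proof}
The Hessian of $f$ with respect to $\gamma$ is $\II$. Hence for all vectors $Y, Z$,
\begin{equation} \label{eq:Hess}
\hn df(Y,Z) = \II(Y,Z) + dw(Y)\,df(Z) + dw(Z)\,df(Y) - \hg(Y,Z)\,df(\hn w).
\end{equation}
Taking $Z = \partial_t$ gives
\[
dT(Y) = B(Y) + w_t\,U(Y) - \hg(Y, \partial_t)\,U(\hn w) + U(\hn_Y \partial_t),
\]
which contains (\ref{eq:Tt}) and (\ref{eq:TY}). The trace of (\ref{eq:Hess}) is
\begin{equation} \label{eq:trace}
f_{tt} + hf_t + \Delta_t f = e^{2w}H - (k-2)\,df(\hn w).
\end{equation}
Substituting $f_{tt} = e^w(w_tT + \partial_tT)$ and (\ref{eq:Tt}) gives (\ref{eq:Lap}).
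\end{proof}

\subsection{The frequency} \label{sub:freq}

Let $d\sigma_t$ be the Riemannian measure of $g_t$ divided by the volume of the round sphere. Thus $d\sigma_t = (1 + O_\infty(e^{2t}))\,d\sigma$.

\begin{defn} For a function $u$ on the slice $\{t\} \times S$, set
\[
m(t) := \left(\int_S e^{kw}\,d\sigma_t\right)^{1/k}, \qquad \langle u \rangle := \frac{1}{m(t)^k}\int_S u\,e^{kw}\,d\sigma_t.
\]
The \emph{frequency} and the \emph{defect} of $f$ are
\[
N(t) := \langle w_t \rangle, \qquad \cD(t) := \left\langle (w_t - N)^2 + |\nabla w|^2 + |B|^2 \right\rangle.
\]
\end{defn}

Differentiating $m$ gives
\begin{equation} \label{eq:m}
(\log m)' = N + O(e^{2t}).
\end{equation}

\begin{prop} \label{prop:freq}
The limit $\nu := \lim_{t \to -\infty} N(t)$ exists and lies in $[1, \infty)$. Moreover,
\begin{equation} \label{eq:mono}
c\int_{-\infty}^t \cD(s)\,ds \leq N(t) - \nu + Ce^{2t}.
\end{equation}
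\end{prop}

\begin{proof}
Differentiation under the integral gives
\[
N' = \langle w_{tt} \rangle + k\langle (w_t - N)^2 \rangle + \langle h(w_t - N) \rangle.
\]
Integration by parts on the slice gives $\langle \Delta_t w \rangle = -k\langle |\nabla w|^2 \rangle$. So the average of (\ref{eq:Bochner}) reads
\[
(k-1)\langle w_{tt} \rangle \geq 2\langle |\nabla w|^2 \rangle + \tfrac12\langle |B|^2 \rangle - \langle h w_t \rangle - Ce^{2t}.
\]
The two terms containing $h$ are bounded by $Ce^{2t}(|N| + \cD^{1/2})$. Therefore
\begin{equation} \label{eq:Nprime}
N' \geq c\,\cD - Ce^{2t}(1 + |N|).
\end{equation}
In particular, $\operatorname{arsinh} N + Ce^{2t}$ is non-decreasing for a suitable $C$. So $\nu$ exists in $[-\infty, \infty)$. If $\nu < 1$, then (\ref{eq:m}) gives $e^{-t}m(t) \to \infty$ as $t \to -\infty$, contrary to (\ref{eq:wbound}). Hence $\nu \geq 1$ and $N$ is bounded. Integrating (\ref{eq:Nprime}) gives (\ref{eq:mono}).
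\end{proof}

\subsection{Uniform estimates} \label{sub:unif}

\begin{prop} \label{prop:unif}
As $t \to -\infty$, we have $e^w/m(t) \to 1$ uniformly on $S$. For $s$ sufficiently negative, the maps
\[
F^s(t, \theta) := \frac{f(s+t, \theta)}{m(s)}
\]
are bounded in $C^\ell([-1,1] \times S)$ for every $\ell$, uniformly in $s$. Consequently, $dw$, $U$, $T$, and $B$ are $O_\infty(1)$.
\end{prop}

\begin{proof}
By (\ref{eq:m}), we may assume $\frac12 \leq (\log m)' \leq C$. By (\ref{eq:Bochner}),
\[
\cL e^{kw} = ke^{kw}\left(\cL w + k(k-1)w_t^2 + k|\nabla w|^2\right) \geq -Ce^{kw}.
\]
The operator $\cL$ is uniformly elliptic with bounded coefficients. The local maximum principle \cite[Theorem 9.20]{GT} therefore gives $e^w \leq Cm(t)$. Since $|f_t| = e^w$ and $f(p) = 0$, integration gives $|f| \leq Cm(t)$. So the $F^s$ are bounded in $C^1([-3,3] \times S)$.

Since $|df|^2 = ke^{2w}$ for the metric $\hg$, equation (\ref{eq:trace}) is equivalent to
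\begin{equation} \label{eq:Fs}
\Div(|dF^s|^{k-2}dF^s) = \tfrac1k\, m(s)\,|dF^s|^k\,H,
\end{equation}
taken with respect to the translate of $\hg$. By Lemma \ref{lem:C1a}, the $F^s$ are bounded in $C^{1,\alpha}([-2,2] \times S)$.

It follows that $v := (e^w/m(t))^{k/2}$ is bounded and uniformly continuous on the half-cylinder. It satisfies
\[
\int_S v^2\,d\sigma_t = 1, \qquad \int_S |\nabla v|^2\,d\sigma_t \leq \frac{k^2}{4}\,\cD(t).
\]
Let $\bar v(t) = \int_S v\,d\sigma$. By the Poincar\'e inequality and (\ref{eq:mono}), the function $v - \bar v$ is square integrable on the half-cylinder. Being uniformly continuous, it tends to zero uniformly. The normalization then forces $v \to 1$.

In particular, the conformal factor of $F^s$ is bounded away from zero. So (\ref{eq:Fs}), written in non-divergence form, is a uniformly strongly elliptic system with coefficients bounded in $C^{0,\alpha}$. By (\ref{eq:PMC}), its right side is a smooth function of $F^s$ and $dF^s$, with uniform bounds. Schauder estimates now bound all higher derivatives.
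\end{proof}

\section{The normal form and consequences}

The goal of this section is Theorem \ref{thm:A}. In $\S$\ref{sub:gap} we prove an inequality in the direction opposite to (\ref{eq:mono}), and in $\S$\ref{sub:normal} we combine the two. We then deduce the regularity theorem in $\S$\ref{sub:reg} and the Schwarz lemma in $\S$\ref{sub:Schwarz}.

\subsection{The reverse inequality} \label{sub:gap}

Set
\[
\eta(t) := \left(\cD(t) + e^{2t}\right)^{1/2}.
\]
We compute the Dirichlet energy of $T$ on a slice in two ways. Conformality expresses it in terms of $N$. On the other hand, $T$ is an eigenfunction up to an error of size $\eta$, so its energy is an eigenvalue up to an error of size $\eta^2$.

\begin{prop} \label{prop:gap}
There is an integer $d \geq 1$ with $\nu = \nu_d$. For $t$ sufficiently negative,
\[
|N(t) - \nu| \leq C\eta(t)^2, \qquad \|T - T_d\|_{L^2(S)} \leq C\eta(t),
\]
where $T_j$ is the projection of $T(t, \cdot)$ to the spherical harmonics of degree $j$.
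\end{prop}

\begin{proof}
We work on one slice. All norms refer to $g_S$ and $d\sigma$, and $d_S$ is the differential along $S$. By Proposition \ref{prop:unif}, the weight $\rho := (e^w/m)^k$ is uniformly close to $1$. So $w_t - N$, $\nabla w$, and $B$ have $L^2$ norm at most $C\eta$. Since $\int \rho\,d\sigma_t = 1$, the Poincar\'e inequality gives
\begin{equation} \label{eq:weight}
\|\rho - 1\|_{L^2} + \|e^w/m - 1\|_{L^2} \leq C\eta.
\end{equation}

For the first computation, the definition of $N$ and (\ref{eq:weight}) give
\[
\int_S (w_t - N)\,d\sigma = \int_S (w_t - N)\left(1 - \rho\,\frac{d\sigma_t}{d\sigma}\right) d\sigma = O(\eta^2).
\]
Hence $\int w_t^2\,d\sigma = N^2 + O(\eta^2)$. In (\ref{eq:TY}), the terms $w_tU(Y)$ and $B(Y)$ are bounded and orthogonal, and $U$ is an isometry. Therefore
\begin{equation} \label{eq:energy1}
\int_S |d_ST|^2\,d\sigma = (k-1)N^2 + O(\eta^2).
\end{equation}

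For the second computation, (\ref{eq:TY}) and (\ref{eq:weight}) give
\[
\|d_ST - N\,d_S(f/m)\|_{L^2} \leq C\eta.
\]
Since $f/m$ is bounded in $C^2(S)$, we have $(\Delta_S - \Delta_t)(f/m) = O(e^{2t})$. So (\ref{eq:Lap}) and (\ref{eq:weight}) give
\[
\|\Delta_S(f/m) + (k-1)N\,T\|_{L^2} \leq C\eta.
\]
Together, these show that $\|\Delta_ST + (k-1)N^2\,T\|_{H^{-1}} \leq C\eta$. In terms of spherical harmonics, and using $|T| = 1$, we obtain
\begin{equation} \label{eq:spectral}
\sum_{j \geq 0} \frac{\left(\mu_j - (k-1)N^2\right)^2}{1 + \mu_j}\,\|T_j\|_{L^2}^2 \leq C\eta^2, \qquad \sum_{j \geq 0}\|T_j\|_{L^2}^2 = 1.
\end{equation}

Suppose that $(k-1)\nu^2$ is not one of the $\mu_j$. Then the coefficients in the first sum have a positive lower bound as $t \to -\infty$, and hence so does $\eta$. This is impossible, since $\eta^2$ is integrable by (\ref{eq:mono}). So $(k-1)\nu^2 = \mu_d$ for some $d$, and $d \geq 1$ because $\nu \geq 1$.

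For $j \neq d$ and $t$ sufficiently negative, the $j$th coefficient in (\ref{eq:spectral}) is at least $c(1 + \mu_j)$. Thus
\[
\sum_{j \neq d}(1 + \mu_j)\|T_j\|_{L^2}^2 \leq C\eta^2.
\]
This proves the estimate for $T - T_d$. It also gives
\[
\int_S |d_ST|^2\,d\sigma = \mu_d + \sum_{j \neq d}(\mu_j - \mu_d)\|T_j\|_{L^2}^2 = (k-1)\nu^2 + O(\eta^2).
\]
Comparison with (\ref{eq:energy1}) gives $N^2 - \nu^2 = O(\eta^2)$. Since $N \to \nu \geq 1$, the proposition follows.
\end{proof}

\subsection{The normal form} \label{sub:normal}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $E(t) := \int_{-\infty}^t \eta(s)^2\,ds$. By (\ref{eq:mono}) and Proposition \ref{prop:gap},
\[
E(t) \leq C\eta(t)^2 = CE'(t).
\]
Integrating $(\log E)' \geq 1/C$ from $t$ to $t_0$ gives $E(t) \leq Ce^{2bt}$ for some $b > 0$. Since $N$ is bounded, Proposition \ref{prop:gap} also gives $(N - \nu)^2 \leq C\eta^2$, so
\[
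\int_S \left(|dw - \nu\,dt|^2 + |B|^2\right) d\sigma \leq C\eta^2.
\]
By Proposition \ref{prop:unif} and Lemma \ref{lem:interp}, there is $\delta \in (0,1)$ such that
\begin{equation} \label{eq:decay}
dw - \nu\,dt = O_\infty(e^{\delta t}), \qquad B = O_\infty(e^{\delta t}).
\end{equation}

The first estimate shows that $w - \nu t$ converges to a constant, which we write as $\log(a\nu)$. By (\ref{eq:Tt}), $\partial_tT = O_\infty(e^{\delta t})$. So there is a smooth map $\Phi \colon S \to \R^q$ with
\[
e^w = a\nu\,e^{\nu t}\left(1 + O_\infty(e^{\delta t})\right), \qquad T = \Phi + O_\infty(e^{\delta t}).
\]
Integrating $f_t = e^wT$ from $-\infty$, we find
\begin{equation} \label{eq:expansion}
f = a\,e^{\nu t}\left(\Phi + O_\infty(e^{\delta t})\right).
\end{equation}

Clearly $|\Phi| = 1$. By Proposition \ref{prop:gap}, the components of $\Phi$ are spherical harmonics of degree $d$. Letting $t \to -\infty$ in (\ref{eq:TY}) gives $\Phi^*g_0 = \nu^2g_S$. So $\Phi$ is a minimal immersion, as in Example \ref{ex:model}.

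Finally, $f$ takes values in $X$, so $\Phi$ takes values in $T_{f(p)}X = \R^n$. Passing to normal coordinates on $X$ changes $f$ by $O_\infty(e^{2\nu t})$, and $2\nu > \nu + \delta$. In the variable $x = e^t\theta$, equation (\ref{eq:expansion}) is then the claimed expansion.
\end{proof}

\subsection{Optimal regularity} \label{sub:reg}

\begin{lem} \label{lem:Holder}
Let $p$ be a critical point of order $\nu = \ell + \alpha$, where $\ell \in \Z$ and $0 < \alpha \leq 1$. Then $f$ is $C^{\ell,\alpha}$ near $p$. It is not $C^{\ell',\alpha'}$ near $p$ if $\ell' + \alpha' > \nu$.
\end{lem}

\begin{proof}
Theorem \ref{thm:A} gives $|\partial^\beta f| \leq C_\beta|x|^{\nu - |\beta|}$. So the derivatives of order at most $\ell$ extend continuously by zero. Let $|\beta| = \ell$. If $|x - x'| \leq \frac12|x|$, the bound on derivatives of order $\ell + 1$ gives
\[
|\partial^\beta f(x) - \partial^\beta f(x')| \leq C|x|^{\alpha - 1}|x - x'| \leq C|x - x'|^\alpha.
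\]
Otherwise, the left side is at most $C(|x|^\alpha + |x'|^\alpha) \leq C|x - x'|^\alpha$.

If $f$ were $C^{\ell',\alpha'}$ with $\ell' + \alpha' > \nu$, then by Taylor's theorem $|x|^\nu\Phi(x/|x|)$ would be a polynomial of degree $\nu < d$. On the sphere, such a polynomial is orthogonal to the harmonics of degree $d$. This contradicts $|\Phi| = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a) Every critical point has order at least $\nu_2 = \sqrt{2k/(k-1)} \in (1,2)$, so Lemma \ref{lem:Holder} applies. Example \ref{ex:model} with $d = 2$ shows that the exponent is optimal.

(b) The rescalings $r^{-\nu}f(rx)$ converge in $C^1_{\mathrm{loc}}$ to the leading term of $f$. So if $f$ is a Smith immersion, then its leading term is a Smith immersion for the constant form $\phi|_{f(p)}$. Hence the cone over $\Phi$ is calibrated, and $\Phi$ induces a metric of constant curvature $\nu^{-2}$. At a critical point, $0 < \nu^{-2} < 1$.

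The link of an associative cone is an almost complex curve in the nearly K\"ahler $S^6$. If its curvature is constant, then it is $0$, $\frac16$, or $1$ \cite{Se}. The link of a coassociative cone is a totally real $3$-fold in $S^6$. If its curvature is constant, then it is $\frac1{16}$ or $1$ \cite{Ej}. So $\nu = \sqrt6$ and $\nu = 4$, respectively, and Lemma \ref{lem:Holder} gives the regularity. Critical points occur in both cases \cite[Theorem 1.4]{Ik}, so the same lemma gives optimality.

(c) By Moore's theorem \cite{Mo}, a minimal $(k-1)$-fold of constant curvature in $S^{2k-3}$ is flat or totally geodesic. If $n \leq 2k-2$, this applies to $\Phi$ and gives $\nu = 1$. In the special Lagrangian case, non-constant Smith immersions $\R^k \to \C^k$ have no critical points \cite[Theorem 1.5]{Ik}. Applying this to the leading term again gives $\nu = 1$.
\end{proof}

\subsection{A Schwarz lemma with multiplicity} \label{sub:Schwarz}

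\begin{proof}[Proof of Theorem \ref{thm:D}]
Here the cylindrical coordinates cover $B^k \setminus \{0\}$, and $\hg = dt^2 + g_S$. On the regular set, $f$ is minimal in $X$, so the Gauss equation gives $\Ric_\gamma \leq -4(k-1)\gamma$. By (\ref{eq:Ric}),
\begin{equation} \label{eq:Ahlfors}
(k-1)w_{tt} + \Delta_Sw + (k-2)|\nabla w|^2 \geq 4(k-1)e^{2w}.
\end{equation}
Fix $0 < \beta < \nu$ and $s < 0$. For $t < s$, define $W(t)$ by
\[
e^{W} = \frac{\beta}{2\sinh(\beta(s - t))}, \qquad \text{so that} \qquad W'' = 4e^{2W}.
\]
The function $e^{w - W}$ is continuous on $(-\infty, s) \times S$ and vanishes exactly at the critical points. It tends to zero as $t \to s$. By Theorem \ref{thm:A}, it also tends to zero as $t \to -\infty$. So it attains its maximum at a regular point.

At that point, $\nabla w = 0$, $\Delta_Sw \leq 0$, and $w_{tt} \leq W''$. Then (\ref{eq:Ahlfors}) gives $w \leq W$ there, and hence everywhere. Letting $\beta \to \nu$ and $s \to 0$, we obtain
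\[
|x|\,\lambda(x) = e^w \leq \frac{\nu|x|^\nu}{1 - |x|^{2\nu}}.
\]
Integration along a radius gives the distance estimate. In the Poincar\'e ball, the distance from $0$ to $y$ is $\operatorname{artanh}|y|$, which gives $|f(x)| \leq |x|^\nu$. The maps of Example \ref{ex:model} attain equality.
\end{proof}

\begin{rmk}
Suppose $f$ is a Smith immersion for a closed $\phi$. Then the proof needs only that $\sum_{j \geq 2}\Sec_X(\epsilon_1 \wedge \epsilon_j) \leq -4(k-1)$ for every orthonormal basis $(\epsilon_j)$ of a $\phi$-plane. This sum is the Ricci-type counterpart of the $\phi$-sectional curvature of \cite{BIM}.
\end{rmk}

\section{Unique continuation}

Linearizing at a critical point produces coefficients of the borderline sizes $|x|^{-1}$ and $|x|^{-2}$. For general coefficients of these sizes, strong unique continuation is false \cite{AB}. Theorem \ref{thm:A} lets us reduce to a self-adjoint equation on the cylinder with exponentially small errors. We treat such equations in $\S$\ref{sub:Carleman}, prove Theorem \ref{thm:B} in $\S$\ref{sub:UC}, and prove Theorem \ref{thm:E} in $\S$\ref{sub:counter}.

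\subsection{A Carleman estimate} \label{sub:Carleman}

The next lemma uses the familiar device of a convexified weight, as in \cite{Ho}. We include the proof because we need it for vector bundles. For sections of a fixed euclidean vector bundle over $S$, let $(\cdot, \cdot)$ and $\|\cdot\|$ be the inner product and norm of $L^2(d\sigma)$, and let $\|\cdot\|_1$ be an $H^1$ norm.

\begin{lem} \label{lem:Carleman}
Let $L_t$, $t \leq t_0$, be a smooth family of formally self-adjoint second-order operators, and let $0 < \delta < 1$. Suppose that $Q_t(z) := (L_tz, z)$ and its $t$-derivative $\dot Q_t$ satisfy
\[
c\|z\|_1^2 - C\|z\|^2 \leq Q_t(z) \leq C\|z\|_1^2, \qquad |\dot Q_t(z)| \leq Ce^{\delta t}\|z\|_1^2.
\]
Let $v(t)$ be a smooth family of sections with $\|v\|_1 + \|v'\| + \|v''\| = O(e^{\ell t})$ for every $\ell$, and
\begin{equation} \label{eq:ineq}
\|v'' - L_tv\| \leq Ce^{\delta t}\left(\|v'\| + \|v\|_1\right).
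\end{equation}
Then $v(t) = 0$ for all sufficiently negative $t$.
\end{lem}

\begin{proof}
Let $\epsilon = \delta/2$. For a large parameter $\tau$, set
\[
\vartheta := \tau(t - e^{\epsilon t}), \qquad b := -\vartheta'' = \tau\epsilon^2e^{\epsilon t}.
\]
For $t \leq 0$ we have $\tau/2 \leq \vartheta' \leq \tau$ and $b \leq \tau$. Let $t_1 \leq t_0$ be chosen below. Let $y = \chi v$, where $\chi(t)$ equals $1$ for $t \leq t_1 - 1$ and vanishes for $t$ near $t_1$. Put $z = e^{-\vartheta}y$. Then $e^{-\vartheta}(y'' - L_ty) = Pz + Az$, where
\[
Pz := z'' + (\vartheta')^2z - L_tz, \qquad Az := 2\vartheta'z' + \vartheta''z.
\]
We integrate by parts over $(-\infty, t_1]$. There are no boundary terms, and we find
\begin{align*}
2\int (Pz, Az) &= \int \left[4b\|z'\|^2 + \left(4(\vartheta')^2 - \epsilon^2\right)b\|z\|^2 + 2\vartheta'\,\dot Q_t(z)\right], \\
\int b\,(Pz, z) &= \int b\left[-\|z'\|^2 + \left((\vartheta')^2 + \tfrac12\epsilon^2\right)\|z\|^2 - Q_t(z)\right].
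\end{align*}
Since $\|Pz\|^2 \geq -b\,(Pz, z) - \frac14b^2\|z\|^2$, it follows that
\[
\int \|Pz + Az\|^2 \geq \int b\left[5\|z'\|^2 + Q_t(z) + \left(3(\vartheta')^2 - \tfrac32\epsilon^2 - \tfrac14b\right)\|z\|^2\right] + 2\int \vartheta'\,\dot Q_t(z).
\]
For large $\tau$, the bracket is at least $c\,(\|z'\|^2 + \|z\|_1^2 + \tau^2\|z\|^2)$. Also, $|2\vartheta'\dot Q_t(z)| \leq Ce^{\epsilon t}\,b\,\|z\|_1^2$. We fix $t_1$, independently of $\tau$, so that this last term is absorbed. Since $e^{-\vartheta}y' = z' + \vartheta'z$, we conclude that
\[
\tau\int e^{\epsilon t}e^{-2\vartheta}\left(\|y'\|^2 + \|y\|_1^2\right) \leq C\int e^{-2\vartheta}\|y'' - L_ty\|^2,
\]
with $C$ independent of $\tau$.

By (\ref{eq:ineq}), the part of the right side with $t \leq t_1 - 1$ is absorbed by the left side for large $\tau$. The remaining part is at most $Ce^{-2\vartheta(t_1 - 1)}$. Since $\vartheta$ is increasing,
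\[
\tau\int_{-\infty}^{t_1 - 1} e^{\epsilon t}\|v\|^2\,dt \leq C.
\]
Letting $\tau \to \infty$ completes the proof.
\end{proof}

\subsection{Strong unique continuation for two maps} \label{sub:UC}

We first show that the two maps have the same image near $p$, and then that they parametrize it in the same way. The same division into two steps is used at regular points in \cite{Il}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
If one map is constant, then so is the other, by Theorem \ref{thm:A}. So assume both are non-constant. They then have the same leading term $ae^{\nu t}\Phi$ in (\ref{eq:expansion}). By Lemma \ref{lem:interp}, $f_1 - f_2$ decays rapidly. Below, $w$, $\gamma$, $U$, and $\II$ refer to $f_1$.

\smallskip
\emph{Step 1: Writing one image as a graph over the other.} For a point $\xi = (t, \theta)$ of the half-cylinder, consider the equation
\[
e^{-2\nu t}\,(df_1|_\xi)^{\mathsf T}\big(f_2(\xi') - f_1(\xi)\big) = 0
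\]
for $\xi'$ near $\xi$. By (\ref{eq:expansion}), the left side has uniformly bounded derivatives of every order. At $\xi' = \xi$ it decays rapidly, and its differential in $\xi'$ tends to $a^2\nu^2\,\mathrm{Id}$. For $t$ sufficiently negative, the implicit function theorem gives a unique nearby solution $\xi' = \psi(\xi)$. The map $\psi$ is smooth, and $\psi - \mathrm{id}$ decays rapidly. Thus
\[
f_2 \circ \psi = f_1 + u,
\]
where $u$ is a rapidly decaying section of the normal bundle of $f_1$ in $\R^q$. Since $\psi$ preserves orientation, both $f_1$ and $f_1 + u$ satisfy (\ref{eq:PMC}), with the same $\cH$.

\smallskip
\emph{Step 2: The equation for $u$.} Let $|u|_j$ be the sum of the pointwise norms of the derivatives of $u$ of order at most $j$. Let $H[F]$ denote the mean curvature vector of an immersion $F$. By (\ref{eq:PMC}),
\[
e^{2w}\,\big|H[f_1 + u] - H[f_1]\big| \leq Ce^{2w}\left(|u| + e^{-w}|du|\right) \leq Ce^{\nu t}|u|_1.
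\]
Let $D$ be the normal connection. The normal part of the linearization of $e^{2w}H[\,\cdot\,]$ at $f_1$, with the factor $e^{2w}$ held fixed, is
\[
Ju := e^{2w}\Delta^\perp_\gamma u + Vu, \qquad Vu := e^{-2w}\sum_{i,j}\big(\II(e_i, e_j) \cdot u\big)\,\II(e_i, e_j),
\]
where $(e_i)$ is orthonormal for $\hg$.

The operator $H[F]$ is linear in the second derivatives of $F$. Its coefficients are smooth functions of $dF$, homogeneous of degree $-2$. So by Taylor's theorem and (\ref{eq:expansion}), the remainder after linearization, multiplied by $e^{2w}$, is at most $Ce^{-\nu t}|u|_1|u|_2$. Since $u$ decays rapidly, we obtain $|Ju| \leq Ce^{\nu t}|u|_1$.

Now $e^{2w}\Delta_\gamma^\perp = \Delta^\perp_{\hg} + (k-2)D_{\hn w}$. Also $|u|_1 \leq C(|u| + |Du|)$, because $e^{-w}\II$ is bounded. Using (\ref{eq:decay}), and setting $\kappa = \frac12(k-2)\nu$, we arrive at
\begin{equation} \label{eq:Jacobi}
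\left|D_t^2u + 2\kappa\,D_tu + \Delta_t^\perp u + Vu\right| \leq Ce^{\delta t}\left(|u| + |Du|\right).
\end{equation}

\smallskip
\emph{Step 3: The images agree.} By (\ref{eq:expansion}), the tensors $U$ and $e^{-w}\II$ equal $t$-independent tensors up to $O_\infty(e^{\delta t})$. The same is therefore true of $V$ and of the projection $\pi$ onto the normal bundle. Hence $D_tV = O(e^{\delta t})$. Likewise, the normal curvature satisfies
\[
R^\perp(\partial_t, Y) = \pi\,[\partial_t\pi, \partial_Y\pi]\,\pi = O(e^{\delta t})|Y|.
\]
Identify the normal bundles of all slices by parallel transport along the $t$-lines. Then $D_t$ becom $\partial_t$, and the connections $D^t$ on the slices satisfy $\partial_tD^t = O(e^{\delta t})$.

Let $L_t$ be the operator on $L^2(d\sigma)$ associated with the form
\[
Q_t(z) = \int_S \left(|D^tz|_{g_t}^2 + \kappa^2|z|^2 - Vz \cdot z\right) d\sigma.
\]
Since $V$ is symmetric and bounded, $L_t$ satisfies the hypotheses of Lemma \ref{lem:Carleman}. It differs from $-\Delta_t^\perp + \kappa^2 - V$ by a first-order operator with coefficients $O(e^{2t})$. So by (\ref{eq:Jacobi}), the section $v = e^{\kappa t}u$ satisfies (\ref{eq:ineq}). Therefore $u = 0$ for $t$ sufficiently negative.

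\smallskip
\emph{Step 4: The maps agree near $p$.} We now have $f_2 \circ \psi = f_1$ on a punctured neighborhood of $p$. Both $f_i$ are conformal immersions there, so $\psi$ is conformal for $g$. In normal coordinates, each derivative of $\psi(x) - x$ is $O(|x|^\ell)$ for every $\ell$. So $\psi$ extends across $p$ as a smooth conformal map with the same $2$-jet as the identity. In dimension at least three, a conformal local diffeomorphism of a connected open set is determined by its $2$-jet at one point \cite[Chapter IV]{Ko}. Thus $\psi = \mathrm{id}$, and $f_1 = f_2$ near $p$.

\smallskip
\emph{Step 5: The maps agree everywhere.} Let $\Omega$ be the interior of $\{f_1 = f_2\}$. The regular set of $f_1$ is connected and dense by Theorem \ref{thm:known}, so it meets $\Omega$. Let $p'$ be a regular point of $f_1$ in $\overline\Omega$. Then $df_2 = df_1 \neq 0$ at $p'$. So both maps are smooth near $p'$, and by continuity of their derivatives they agree to infinite order there. Steps 1--4, applied at $p'$, give $p' \in \Omega$. Hence $\Omega$ contains the regular set, and $f_1 = f_2$.
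\end{proof}

\subsection{Smooth weakly conformal maps} \label{sub:counter}

Without control on the mean curvature, even the weakest form of unique continuation fails. We shift the map through circles of ever higher frequency. This is in the spirit of Nash's spirals, and of the two-dimensional counterexamples to unique continuation in \cite{IVV, Ro}.

\begin{proof}[Proof of Theorem \ref{thm:E}]
The translates of the interval $(0,k)$ by multiples of $k-1$ cover $\R$. So there is $\chi \in C_c^\infty((0,k))$ with
\[
\sum_{\ell \in \Z}\chi(u - \ell(k-1))^2 = 1 \quad \text{for all } u \in \R.
\]
For $j \in \Z$, set $a_j(u) = e^{-u}\chi(u - j)$ and $m_j = \max(1, j)^2$. Index the coordinates $y_j$ of $\R^{k-1}$ modulo $k-1$, and index the standard basis $\mathbf{e}_j$ of $\C^k$ modulo $k$. Define $G \colon \R \times \R^{k-1} \to \C^k$ by
\[
G(u,y) = \sum_{j \in \Z}\frac{a_j(u)}{m_j}\,e^{i m_j y_j}\,\mathbf{e}_j.
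\]
Terms with the same basis vector have disjoint supports. The sum of $a_j^2$ over each residue class modulo $k-1$ is $e^{-2u}$. Therefore
\[
G^*g_0 = e^{-2u}\left(b(u)^2\,du^2 + |dy|^2\right), \qquad b(u)^2 := \sum_j \frac{\big(\chi'(u-j) - \chi(u-j)\big)^2}{m_j^2}.
\]

Since $\sum_j \chi(u-j)^2 = k-1$ is constant, the numerators in the last sum add up to at least $k-1$. Only indices with $u - k < j < u$ contribute. So $b$ is smooth and positive, and is comparable to $\max(1,u)^{-2}$. All derivatives of $1/b$ grow at most polynomially as $u \to \infty$.

Thus $s(u) := \int_u^\infty b$ is a diffeomorphism $\R \to (0, \infty)$. Its inverse satisfies $du/ds = -1/b(u)$, so each derivative of $u(s)$ is bounded by a power of $u$ as $s \to 0$. Set $F(s,y) = G(u(s), y)$ for $s > 0$. Then
\[
F^*g_0 = e^{-2u(s)}\left(ds^2 + |dy|^2\right),
\]
so $F$ is a conformal immersion on $\{s > 0\}$. As $s \to 0$, each derivative of $F$ is $O(u^Ce^{-u})$, uniformly in $y$, and so tends to zero. Extending $F$ by zero to $\{s \leq 0\}$ gives the required map.
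\end{proof}

\section{Questions}

Our results leave the following points undecided.
\begin{enumerate}
\item Which orders $\nu_d$ occur for Cayley Smith maps? By Theorem \ref{thm:A}, this amounts to finding the possible radii of round $3$-spheres immersed in $S^7$ as links of Cayley cones.
\item The optimality in Theorem \ref{thm:C}(a) refers to weakly conformal $k$-harmonic maps. For which $k$ is the order $\nu_2$ attained by a Smith immersion?
\item What is the least $n$ for which a non-constant smooth weakly conformal map $\Sigma^k \to X^n$ can have a critical point? By \cite{BW} and Theorem \ref{thm:E}, it lies between $k+1$ and $2k$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS} D. Adams and L. Simon. Rates of asymptotic convergence near isolated singularities of geometric extrema. \emph{Indiana Univ. Math. J.} 37 (1988), 225--254.

\bibitem{AB} S. Alinhac and M. S. Baouendi. A counterexample to strong uniqueness for partial differential equations of Schr\"odinger's type. \emph{Comm. Partial Differential Equations} 19 (1994), 1727--1733.

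\bibitem{AA} W. Allard and F. Almgren. On the radial behavior of minimal surfaces and the uniqueness of their tangent cones. \emph{Ann. of Math.} 113 (1981), 215--265.

\bibitem{BW} P. Baird and J. C. Wood. \emph{Harmonic Morphisms between Riemannian Manifolds}. Oxford University Press, 2003.

\bibitem{BIM} K. Broder, A. Iliashenko, and J. Madnick. Hyperbolicity and Schwarz lemmas in calibrated geometry. arXiv preprint, 2025.

\bibitem{dCW} M. do Carmo and N. Wallach. Minimal immersions of spheres into spheres. \emph{Ann. of Math.} 93 (1971), 43--62.

\bibitem{CKM} D. R. Cheng, S. Karigiannis, and J. Madnick. Bubble tree convergence of conformally cross product preserving maps. \emph{Asian J. Math.} 24 (2020). arXiv:1909.03512.

\bibitem{Ej} N. Ejiri. Totally real submanifolds in a $6$-sphere. \emph{Proc. Amer. Math. Soc.} 83 (1981), 759--763.

\bibitem{GT} D. Gilbarg and N. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}, 2nd edition. Springer, 1983.

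\bibitem{HW} P. Hartman and A. Wintner. On the local behavior of solutions of non-parabolic partial differential equations. \emph{Amer. J. Math.} 75 (1953), 449--476.

\bibitem{Ho} L. H\"ormander. Uniqueness theorems for second order elliptic differential equations. \emph{Comm. Partial Differential Equations} 8 (1983), 21--64.

\bibitem{Ik} T. Ikonen. Singular sets of conformal curves are discrete. arXiv:2611.21505, 2026.

\bibitem{Il2} A. Iliashenko. Branch obstructions for area-minimizing currents and flat critical points of weakly-conformal maps. arXiv:2611.12461, 2026.

\bibitem{Il} A. Iliashenko. Discreteness of critical points and fibres and two-map unique continuation for conformal $\phi$-curves and weakly-conformal $k$-harmonic maps. arXiv:2611.36533, 2026.

\bibitem{IVV} T. Iwaniec, G. Verchota, and A. Vogel. The failure of rank-one connections. \emph{Arch. Ration. Mech. Anal.} 163 (2002), 125--169.

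\bibitem{Ko} S. Kobayashi. \emph{Transformation Groups in Differential Geometry}. Springer, 1972.

\bibitem{MW} M. Micallef and B. White. The structure of branch points in minimal surfaces and in pseudoholomorphic curves. \emph{Ann. of Math.} 141 (1995), 35--85.

\bibitem{Mo} J. D. Moore. Isometric immersions of space forms in space forms. \emph{Pacific J. Math.} 40 (1972), 157--166.

\bibitem{Ne} Z. Nehari. A generalization of Schwarz' lemma. \emph{Duke Math. J.} 14 (1947), 1035--1049.

\bibitem{Ro} J.-P. Rosay. Uniqueness in rough almost complex structures, and differential inequalities. \emph{Ann. Inst. Fourier} 60 (2010), 2261--2273.

\bibitem{Se} K. Sekigawa. Almost complex submanifolds of a $6$-dimensional sphere. \emph{Kodai Math. J.} 6 (1983), 174--185.

\bibitem{Si} L. Simon. Asymptotics for a class of non-linear evolution equations, with applications to geometric problems. \emph{Ann. of Math.} 118 (1983), 525--571.

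\bibitem{Sm} A. M. Smith. A theory of multiholomorphic maps. arXiv:1112.1471, 2011.

\bibitem{Ta} T. Takahashi. Minimal immersions of Riemannian manifolds. \emph{J. Math. Soc. Japan} 18 (1966), 380--385.

\bibitem{To} P. Tolksdorf. Everywhere-regularity for some quasilinear systems with a lack of ellipticity. \emph{Ann. Mat. Pura Appl.} 134 (1983), 241--266.

\bibitem{Uh} K. Uhlenbeck. Regularity for a class of non-linear elliptic systems. \emph{Acta Math.} 138 (1977), 219--240.

\end{thebibliography}

\end{document}
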